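\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\F{\mathcal{F}}\def\O{\mathcal{O}}\def\B{\mathcal{B}}\def\W{\mathcal{W}}
\def\opt{\mathrm{OPT}}\def\bw{\bar\omega}\def\br{\bar\rho}

\begin{document}
\title{Motion Planning for Unlabeled Discs\\ under Optimal Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $m$ unlabeled unit-disc robots in a polygonal workspace with $n$ edges. Distinct start and goal positions are at least $\rho$ apart and at least $\omega$ from the obstacles, and each component of the free space has as many starts as goals. We prove that a solution always exists if $\rho+4\omega\ge 8$ and $\omega\ge(28-6\sqrt3)/13\approx1.354$. Both conditions are necessary, the second one when a start may also be a goal. In particular, if the positions may touch ($\rho=2$), the exact threshold is $\omega=3/2$; the best previous bound was $2$. Our algorithm runs in time $\tilde O(m^4+m^2n^2)$. For disjoint start and goal sets it approximates the minimum total path length $\opt$ within a factor $O(\min\{\sqrt m,\rho/(\rho-2)\})$. A second algorithm achieves $\opt+O(m)$ for every fixed $\rho>2$ when $\omega\ge1.615$. Finally, $\omega\ge7/2$ guarantees a solution even when starts and goals overlap arbitrarily.
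\end{abstract}

\section{Introduction}
A team of identical unit discs has to move among polygonal obstacles from a set of starts to a set of goals. Any robot may take any goal, and the cost of a motion is the total distance traveled. Solovey, Yu, Zamir and Halperin~\cite{SYZH} found a motion of cost at most $\opt+4m$ in polynomial time under two assumptions: the start and goal positions are at least $\rho=4$ apart, and they are at least $\omega=\sqrt5$ from the obstacles. Some assumption is needed, as the unrestricted problem is \textsc{pspace}-hard~\cite{Abr}.

This paper determines how far the two assumptions can be relaxed before solutions cease to exist. We give an algorithm that works whenever
\begin{equation}\label{eq:main}
\rho\ge2,\qquad \rho+4\omega\ge8,\qquad \omega\ge\omega_0:=\tfrac{28-6\sqrt3}{13}.
\end{equation}
It has the running time of~\cite{SYZH}, and returns a motion of cost $O(\lambda(\opt+m))$, where
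\[
\lambda:=\min\{\sqrt m,\ \rho/(\rho-2)\}.
\]
In the setting of~\cite{SYZH}, where no start is a goal, this is $O(\lambda\cdot\opt)$. For every other pair with $\rho\ge2$, $\omega\ge1$ there is an unsolvable instance with two robots. If $\rho+4\omega<8$, its starts and goals are distinct. Otherwise one of its robots starts at a goal.

The strongest earlier results are due to Farhana, Filtser and Goldshtein~\cite{FFG}; see Table~\ref{tab}. For $\rho=2$ they showed that $\omega=2$ suffices and that $\omega\ge3/2$ is needed. We close this gap, and reduce the approximation factor from $O(m)$ to $O(\sqrt m)$. We make two further contributions. The additive guarantee $\opt+O(m)$, known so far for $\rho\ge4$, holds for every fixed $\rho>2$ once $\omega\ge\omega_1:=\sqrt{13-6\sqrt3}\approx1.6148$. Moreover, clearance $7/2$ guarantees a solution with no separation at all between starts and goals, a case that is not covered by~\cite{FFG}.

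\begin{table}[t]\centering
\begin{tabular}{|c|c|c|c|}\hline
$\rho$&$\omega$&cost&source\\\hline
$4$&$\sqrt5$&$\opt+4m$&\cite{SYZH}\\
$4$&$\omega_1$&$\opt+4m$&\cite{FFG}\\
$3.291$&$1.354$&$O(\opt)$&\cite{FFG}\\
$(2,\frac83]$&$3-\rho/2$&$O(\opt/(\rho-2)^2)$&\cite{FFG}\\
$2$&$2$&$O(m\cdot\opt)$&\cite{FFG}\\\hline
$>2$&$\max\{2-\rho/4,\omega_0\}$&$O(\frac{\rho}{\rho-2}\opt)$&Thm.~\ref{thm:main}\\
$2$&$3/2$&$O(\sqrt m\cdot\opt)$&Thm.~\ref{thm:main}\\
fixed, $>2$&$\omega_1$&$\opt+O(m)$&Thm.~\ref{thm:add}\\\hline
\end{tabular}
\caption{Guarantees for disjoint start and goal sets.}\label{tab}
\end{table}

Section~\ref{sec:rel} discusses earlier work, and Section~\ref{sec:pre} fixes notation and outlines the method. The geometric tools are developed in Section~\ref{sec:theory} and turned into algorithms in Section~\ref{sec:alg}. Section~\ref{sec:lim} treats the limits of the separation conditions, and Section~\ref{sec:disc} lists what remains open.

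\section{Related work}\label{sec:rel}
Unlabeled planning is \textsc{pspace}-hard for unit squares~\cite{SH} and for unit discs~\cite{Abr}. For discs in a simple polygon, Adler et al.~\cite{Adler} showed that $\rho=4$ suffices without any extra clearance. Banyassady et al.~\cite{Ban} proved that $4$ is tight, and relaxed the start--goal distance to $3$. Both works reduce the task to pebble motion on a graph~\cite{KMS}, as we do, but neither bounds the cost. For labeled discs, robots that step aside within a private ``revolving area'' were used by Solomon and Halperin~\cite{Sol} and by Agarwal et al.~\cite{AGHT}.

We build directly on two papers. From~\cite{SYZH} we take the optimal assignment as a lower bound, and the switch by which a blocking robot takes over a path. From~\cite{FFG} we take the idea of tolerating a bounded overlap and clearing the way by moving other robots along rays from the traveling one, including robots that are not themselves in the way. Both papers rely on a goal that does not block the other paths, and on a straight segment that leads a blocking robot onto a path. These two requirements produce their separation bounds, and we need neither. Our replacement is an uncrossing argument for the intersection graph of a family of discs. It is combined with the known parity criterion for when discs separate two points~\cite{GKV,CM}.

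\section{Preliminaries and algorithm overview}\label{sec:pre}
Let $\W$ be a polygonal workspace with $n$ edges, possibly with holes, and let $\O$ be the closure of its complement. We write $\B_r(X)$ for the open $r$-neighborhood of $X$, $|xy|$ for Euclidean distance and $|\gamma|$ for the length of a path. The free space is $\F=\mathbb R^2\setminus\B_1(\O)$, and $D(x,y)$ is the length of a shortest path in $\F$. A solution moves $m$ robot centers within $\F$ from $S$ to $T$, keeping them at least $2$ apart. The points of $P=S\cup T$ are the \emph{positions}.

An instance is \emph{balanced} if each component of $\F$ contains equally many starts and goals. This is necessary for a solution. In that case let $\Gamma=\{\gamma_1,\dots,\gamma_m\}$ be a set of paths in $\F$ of minimum total length $|\Gamma|$ that matches $S$ to $T$, with $\gamma_i$ leading from $s_i$ to $t_i$. Then $|\Gamma|\le\opt$. By the triangle inequality we may assume that every point of $S\cap T$ is matched to itself.

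\subsection{Separation assumptions}
An instance is \emph{$(\rho,\omega)$-separated} if distinct positions are at least $\rho$ apart and all positions are at least $\omega$ from $\O$. It is \emph{disjoint} if $S\cap T=\emptyset$, and then $|\Gamma|\ge2m$. Sections~\ref{sec:theory} and~\ref{sec:alg} assume~\eqref{eq:main}. Put
\begin{gather*}
\bw=\min\{\omega,\tfrac32\},\qquad \br=8-4\bw\le\rho,\\
a=3-\bw,\qquad b=1+a,\qquad c=2-a=\bw-1.
\end{gather*}
Then $3/2\le a<1.6456$ and $2\le\br\le b\le2a\le\frac32\br$. Also
\begin{equation}\label{eq:id}
b^2=\bw^2+2\br,\qquad \sqrt3+\sqrt{\bw^2-1}\ge b,
\end{equation}
where the inequality is equivalent to $\bw\ge\omega_0$. All constants hidden in $O(\cdot)$ are absolute.

\subsection{Overview of the algorithm}
Every robot can retreat by $c$ from its position without hitting an obstacle. A traveling robot therefore only has to keep distance $a=2-c$ from the \emph{positions} of the others. We call a path between two positions that does so a link. The main step shows that any path in $\F$ between positions can be replaced by a chain of links of comparable length. We replace each path of $\Gamma$ by such a chain and shift robots along it, while the remaining robots give way.

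\section{Theoretical foundations}\label{sec:theory}
\subsection{Walls and links}
Fix a subset $Q\subseteq P$.

\begin{definition}
The \emph{sites} are the points of $\O$ (obstacle sites) and of $Q$. The \emph{disc} of a site is the open disc around it of radius $1$ for an obstacle site, and of radius $a$ for a point of $Q$. A \emph{wall} is a segment between two sites whose discs overlap. Its \emph{type} is its number of endpoints in $Q$.
\end{definition}
Walls of types $0$, $1$, $2$ are shorter than $2$, $b$, $2a$, respectively. A wall is covered by the discs of its endpoints, so no path in $\F$ meets a wall of type $0$.

\begin{definition}
A \emph{terminal} is a point of $Q$, or a point that lies in no disc and in no triangle bounded by three walls. A \emph{link} is a path between terminals $u,v$ that avoids the discs of all sites other than $u,v$. A \emph{chain} is a concatenation of links whose inner endpoints belong to $Q$, with no endpoint repeated.
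\end{definition}

We will sometimes replace $\O$ by a finite subset. This is harmless. Take an increasing sequence of finite subsets with dense union, and suppose that for each of them some $u$--$v$ path of length at most $L$ avoids its discs. By the Arzel\`a--Ascoli theorem a subsequence of these paths converges, and the limit has length at most $L$ and lies in $\F$.

In the next two lemmas $X$ is the complement of the discs of all obstacle sites and of some points of $Q$. The first lemma holds both for polygonal and for finite $\O$.

\begin{lemma}\label{lem:short}
Let $\sigma$ be a polygonal path from $u$ to $v$. If $u,v$ lie in one component of $X\cap\B_5(\sigma)$, then $X$ contains a $u$--$v$ path of length $O(|\sigma|+1)$.
\end{lemma}
\begin{proof}
Cover $\B_5(\sigma)$ by a union $N$ of $O(|\sigma|+1)$ closed discs of radius $6$ centered on $\sigma$. Let $Y$ be the component of $X\cap N$ that contains $u,v$. Its boundary lies on $\partial N$, on $O(|\sigma|+1)$ circles around points of $Q$, and on $\partial\F\cap N$. The unit segments from $\partial\F\cap N$ to the nearest obstacle sites have disjoint interiors. They sweep rectangles and sectors near $N$ whose area is at least half the length of $\partial\F\cap N$. Hence $\partial Y$ has length $O(|\sigma|+1)$.

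Since $Y$ is compact and connected, each component of its complement has a connected boundary. So the two ends of each maximal piece of $\sigma$ outside $Y$ are connected in $\partial Y$. Thus $u,v$ are connected in $(\sigma\cap Y)\cup\partial Y$, a finite union of arcs of total length $O(|\sigma|+1)$.
\end{proof}
In particular, there is a constant $C_0$ such that a shortest path in $\F$ that stays in a set of diameter at most $4$ has length at most $C_0$.

\begin{lemma}\label{lem:parity}
Let $X$ be defined by finitely many sites, and let $\sigma$ be a polygonal path between $u,v\in X$. Suppose that $\sigma$ meets each wall between these sites in an even number of transversal crossings. Then $X$ contains a $u$--$v$ path of length $O(|\sigma|+1)$.
\end{lemma}
\begin{proof}
Cover the set of points at distance exactly $5$ from $\sigma$ by finitely many unit discs centered in it, and treat their centers as extra sites. The new walls are shorter than $3$, so they miss $\sigma$. Let $U$ be the union of all the discs.

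If $u,v$ were in different components of $\mathbb R^2\setminus U$, some closed curve in $U$ would separate them, and so would cross $\sigma$ an odd number of times. Cut this curve into arcs that each lie in one disc. It is homotopic within $U$ to the closed polygon through the centers of these discs. That polygon consists of walls, so it crosses $\sigma$ an even number of times. This is a contradiction, because the parity is a homotopy invariant in $\mathbb R^2\setminus\{u,v\}$.

So $u,v$ lie in one component of $\mathbb R^2\setminus U$. It is contained in $X\cap\B_5(\sigma)$, and Lemma~\ref{lem:short} applies.
\end{proof}

\subsection{Uncrossing the walls}
Let $\theta(\ell;x,y)$ be the angle opposite $\ell$ in a triangle with sides $\ell,x,y$.

\begin{lemma}\label{lem:angle}
(a) Let $x,y\le\ell\le x+y$. A point at distances at least $x$ and $y$ from the two ends of a segment shorter than $\ell$ sees it under an angle less than $\theta(\ell;x,y)$.

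(b) A point at distance at least $x\ge1$ from both ends of a segment shorter than $2$ is farther than $\sqrt{x^2-1}$ from every point of the segment.
\end{lemma}
\begin{proof}
(a) If the distances are $x',y'$, the cosine of the angle exceeds $f(x',y')=(x'^2+y'^2-\ell^2)/(2x'y')$. Scaling $(x',y')$ down decreases $f$, so we may assume, say, $y'=y$. As $y\le\ell$, the function $f(\cdot,y)$ is increasing. Hence $f(x',y)\ge f(x,y)$.

(b) For $w=(1-\tau)A+\tau B$ we have $|Zw|^2=(1-\tau)|ZA|^2+\tau|ZB|^2-\tau(1-\tau)|AB|^2>x^2-1$.
\end{proof}

Put $\beta=\theta(b;\bw,\br)$. By~\eqref{eq:id}, $\cos\beta=(\br-2)/(2\bw)\ge0$ and $\theta(b;\bw,2)=180^\circ-\beta$. This yields the following bounds for a site and a wall not incident to it.
\begin{itemize}
\item[(A1)] A point of $Q$ sees a wall of type $1$ under less than $\beta\le90^\circ$.
\item[(A2)] An obstacle site $B$ sees a wall $Ar$ of type $1$, with $A\in\O$ and $|AB|\ge2$, under less than $180^\circ-\beta$.
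\item[(A3)] A point of $Q$ sees any wall under less than $2\arcsin\frac34<97.2^\circ$, since $1/\bw\le\frac34$ and $a/\br\le\frac34$.
\end{itemize}
By (A3), a point of $Q$ lies in no triangle of walls unless it is a vertex.

Order the walls by type, and within each type by length. Call a wall $YY'$ \emph{redundant} if there is an \emph{obstacle} site $Z$ such that $YZ$ and $ZY'$ are walls that strictly precede it. The other walls are \emph{essential}.

\begin{lemma}\label{lem:uncross}
Suppose that there are finitely many sites and no three are collinear.

(a) If two walls cross and they are not both of type $2$, one of them is redundant.

(b) A wall of type $2$ is crossed by at most one wall of type $2$.
\end{lemma}
\begin{proof}
Two crossing walls are the diagonals of a convex quadrilateral. Its angles sum to $360^\circ$, and each is the angle under which a vertex sees a diagonal. We also use the \emph{diagonal inequality}: the diagonals together are longer than either pair of opposite sides. Below, $A,B,E$ are obstacle sites and $p,q,r,r'$ lie in $Q$.

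\emph{Types $0,0$.} Some angle is at least $90^\circ$. The diagonal that it sees is longer than both sides at that vertex, so it is redundant.

\emph{Types $0,1$: $AB$ crosses $Er$.} If $|EA|,|EB|\ge2$, then Lemma~\ref{lem:angle}(b) and~\eqref{eq:id} give $|Er|>\sqrt3+\sqrt{\bw^2-1}\ge b$, which is false. So assume $|EA|<2$. If $|Ar|<|Er|$, then $Er$ is redundant through $A$. Otherwise the diagonal inequality gives $|EB|<|AB|<2$. If now $|Br|<|Er|$, then $Er$ is redundant through $B$. Otherwise also $|EA|<|AB|$, and $AB$ is redundant through $E$.

\emph{Types $0,2$: $AB$ crosses $rr'$.} If $|rA|,|rB|\ge b$, then
\[
|rr'|>\sqrt{b^2-1}+\sqrt{\bw^2-1}\ge(b-2+\sqrt3)+(b-\sqrt3)=2a,
\]
where the bound on the first root holds because $b\ge2$. This is false, so $r$ has a wall to $A$ or $B$, and so does $r'$. Suppose neither $A$ nor $B$ has walls to both. Then, up to renaming, $|Ar'|,|Br|\ge b$. This contradicts the diagonal inequality, as $|AB|+|rr'|<2+2a=2b$. Hence $rr'$ is redundant.

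\emph{Types $1,1$: $Ar$ crosses $Br'$.} If $|AB|\ge2$, then by (A1) and (A2) the angles sum to less than $2\beta+2(180^\circ-\beta)$. So $AB$ is a wall. The diagonal inequality gives $|Br|<|Ar|$ or $|Ar'|<|Br'|$. Accordingly $Ar$ is redundant through $B$, or $Br'$ through $A$.

\emph{Types $1,2$: $Ap$ crosses $rr'$.} Suppose $|Ar|\ge b$. The angle at $r$ is less than $\theta(b;b,\br)=\arccos\frac{\br}{2b}\le\arccos0.4<66.5^\circ$. The angles at $r'$ and $p$ are less than $90^\circ$ and $97.2^\circ$. The angle at $A$ is less than
\[
\theta(2a;b,\bw)=\arccos\frac{5-2a-a^2}{(1+a)(3-a)}<106.2^\circ,
\]
because the fraction decreases on $[1.5,1.6456]$ and stays above $-0.2789$. The four bounds sum to $359.9^\circ$, a contradiction. Thus $Ar$ is a wall, and by symmetry so is $Ar'$. Hence $rr'$ is redundant. This proves (a).

For (b), let $pq$ cross $rr'$. If a side of the quadrilateral had length at least $2a$, the angles at its ends would be less than $\theta(2a;2a,\br)\le\arccos\frac13<70.6^\circ$. With (A3) the sum would be below $336^\circ$. So all four sides are walls.

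Next, two walls of type $2$ with a common endpoint form an angle greater than $33^\circ$. Otherwise the squared distance between their other endpoints would be at most
\[
(2a-\br)^2+16a^2\sin^2 16.5^\circ\le\br^2\left(\tfrac14+9\sin^2 16.5^\circ\right)<\br^2 .
\]
Suppose a second wall of type $2$ crosses $pq$. Then on one side of the line $pq$ the two walls have distinct endpoints $r,r''$, and we may name them so that $\angle rpq>\angle r''pq$. The walls $pr,pr'',pq,pr'$ leave $p$ in this order within the angle $rpr'$. This angle therefore exceeds $99^\circ$, contrary to (A3).
\end{proof}

\begin{theorem}\label{thm:chain}
If two terminals are joined by a path $\gamma$ in $\F$, they are joined by a chain of length $O(|\gamma|+1)$.
\end{theorem}
\begin{proof}
Replace $\O$ by a finite subset and enlarge the whole picture by a factor $1+\eta$, keeping the radii of the discs. All lower bounds on distances become strict and no new wall appears. After a small perturbation we may therefore assume that no three sites are collinear and that $\gamma$ is polygonal and in general position. The bound below does not depend on the subset or on $\eta$. So the general case follows by the limit argument above, along a subsequence on which the inner endpoints of the chain are fixed.

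Suppose $\gamma$ crosses an essential wall $e$ at a point $y$. Then $e$ has type $1$ or $2$. By Lemma~\ref{lem:uncross}, $e$ has an endpoint $r\in Q$ such that no essential wall crosses $yr$. Replace the crossing by a detour that runs along one side of $e$ to $r$ and back along the other side. Do this at every crossing, and then delete loops until no point of $Q$ is visited twice. The resulting path $\sigma$ meets essential walls only at points of $Q$. The visited points are within $2a$ of $\gamma$, so there are $O(|\gamma|+1)$ of them. Each accounts for at most two halves of detours, so $|\sigma|=O(|\gamma|+1)$.

Cut $\sigma$ at the points of $Q$. Let $\sigma'$ be one piece, with ends $u,v$, taken in general position. We claim that $\sigma'$ crosses every wall $YY'$ with $Y,Y'\notin\{u,v\}$ an even number of times, and use induction on the order of the walls. An essential wall is not crossed at all. Let $YY'$ be redundant through $Z$. As $Z$ is an obstacle site, neither $u$ nor $v$ is a vertex of the triangle $YZY'$. Being terminals, both lie outside it. So $\sigma'$ crosses its boundary an even number of times. By induction it crosses $YZ$ and $ZY'$ an even number of times, and the claim follows.

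Lemma~\ref{lem:parity} now gives a link from $u$ to $v$ of length $O(|\sigma'|+1)$. Summing over the $O(|\gamma|+1)$ pieces completes the proof.
\end{proof}

\subsection{Making room}
Let $\varepsilon=1-2/\rho$. For a \emph{center} $x\in\mathbb R^2$ and an \emph{amplitude} $\kappa\in[0,c]$ define
\begin{gather*}
g(d)=\max\{0,\ \min\{d,\ \kappa,\ \kappa-\varepsilon(d-2)\}\},\\
\Phi(p)=p+g(|px|)\,\frac{p-x}{|px|},\qquad\Phi(x)=x .
\end{gather*}
A robot \emph{parked} at the position $p$ will be held at $\Phi(p)$.

\begin{lemma}\label{lem:push}
(a) The points $\Phi(p)$, $p\in P$, lie in $\F$ and are at least $2$ apart.

(b) If $|px|\ge2-\kappa$, then $\Phi(p)$ is at least $2$ from $x$.

(c) Moving $x$ a distance $\delta$ moves the points $\Phi(p)$ by $O(\lambda\delta)$ in total. Changing $\kappa$ by $\delta$ moves them by $O(\lambda^2\delta)$.
\end{lemma}
\begin{proof}
(a) The displacement is at most $c\le\omega-1$. Let $p_1,p_2$ have distances $d_1,d_2$ from $x$ and form an angle $\alpha$ at $x$. Put $R_i=d_i+g(d_i)\ge d_i$. Since $g'\ge-\varepsilon$, we have $|R_1-R_2|\ge(1-\varepsilon)|d_1-d_2|$. The squared distance between the images is
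\[
(R_1-R_2)^2+2R_1R_2(1-\cos\alpha)\ge(1-\varepsilon)^2|p_1p_2|^2\ge4 .
\]

(b) On $[2-\kappa,2]$ we have $g=\kappa$.

(c) Only positions with $\varepsilon(|px|-2)\le c$ move, and there are $k=O(\lambda^2)$ of them. This gives the bound for $\kappa$. When $x$ moves at unit speed, a position at distance $d$ has an image of speed at most $\max\{|g'(d)|,g(d)/d\}=O(1/(1+d))$. The $j$th nearest position has $1+d=\Omega(\sqrt j)$, so the speeds sum to $O(\sqrt k)$.
\end{proof}

\section{Near-optimal algorithms for unlabeled planning}\label{sec:alg}
\subsection{The algorithm}
The basic operation is a \emph{transfer} along a chain from an occupied position $s$ to a vacant position $t$, where $Q$ contains all occupied positions. Let $s=p_1,\dots,p_h$ be the occupied endpoints of its links, in order, and let $p_{h+1}=t$. For $j=h,\dots,1$ the robot of $p_j$ follows the chain to $p_{j+1}$. Afterwards $s$ is vacant, $t$ is occupied, and nothing else has changed. The traveling robot is always at least $a$ from the positions of all the other robots.

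The algorithm takes $Q=P$ and has three steps.
\begin{enumerate}
\item Compute $\Gamma$, or report that the instance is not balanced. For each $i$ with $s_i\ne t_i$ compute a shortest chain $\chi_i$ from $s_i$ to $t_i$.
\item Join each position to all positions and all chains $\chi_i$ at distance less than $3$ from it. Call the resulting connected classes \emph{groups}. In each group keep a spanning tree of these joins, drawn as segments shorter than $3$.
\item Handle one group at a time, applying $\Phi$ only to its robots. Raise $\kappa$ from $0$ to $c$. Let the center $x$ walk around the chains and segments of the group, traversing each twice. When $x$ first reaches the start $s_i$ of a chain, perform the transfer along $\chi_i$ and bring $x$ back to $s_i$. At the end lower $\kappa$ to $0$.
\end{enumerate}
During a transfer, $x$ goes along $\chi_i$ to $p_j$, carries that robot to $p_{j+1}$, and leaves it parked there. Since $\Phi(x)=x$, a robot is picked up and released without a jump. The center traverses each part of $\chi_i$ at most four times. Keeping $\kappa=c$ between transfers is what makes the factor below $\lambda$ rather than $\lambda^2$.

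\subsection{Completeness and near-optimality}
\begin{theorem}\label{thm:main}
Let $(\rho,\omega)$ satisfy~\eqref{eq:main}. For every balanced $(\rho,\omega)$-separated instance the algorithm returns a solution of cost $O(\lambda(|\Gamma|+m))$. For disjoint instances the cost is $O(\lambda\cdot\opt)$.
\end{theorem}
\begin{proof}
If $s_i\neq t_i$ then $|\gamma_i|\ge2$. By Theorem~\ref{thm:chain}, $\chi_i$ exists and has length $O(|\gamma_i|)$. A transfer affects only the occupancy of its two ends. So $s_i$ is occupied and $t_i$ is vacant when their turn comes, and in the end exactly $T$ is occupied.

The parked robots of the current group avoid the obstacles and each other by Lemma~\ref{lem:push}(a). The carried robot stays in $\F$ and avoids them by Lemma~\ref{lem:push}(b), because $a=2-c$. Robots of other groups rest at distance at least $3\ge2+c$ from the positions and chains of the current group.

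Over all groups the center travels $O(\sum_i|\chi_i|+m)$. By Lemma~\ref{lem:push}(c) the robots travel $O(\lambda)$ times as much. Raising and lowering $\kappa$ adds at most $2c$ per robot. In the disjoint case $2m\le|\Gamma|\le\opt$.
\end{proof}

\subsection{Complexity analysis}
As in~\cite{SYZH}, we assume exact real arithmetic, and $\tilde O$ hides logarithmic factors.
\begin{theorem}
The algorithm runs in time $\tilde O(m^4+m^2n^2)$.
\end{theorem}
\begin{proof}
A shortest link from $p$ to $q$ is a shortest path for a unit disc among $\O$ and discs of radius $a-1$ around the other positions. These obstacles are disjoint, so the free space has complexity $O(m+n)$~\cite{KLPS}. A visibility graph yields the path in time $\tilde O(m^2+n^2)$, as in~\cite{SYZH}. Doing this for all pairs, and likewise for the distances $D$, takes the stated time. The assignment~\cite{Law} and the shortest chains take $O(m^3)$ more. The chains have $O(m^2(m+n))$ arcs in total. Comparing each arc with each position gives the groups, and describes the motion of each parked robot by $O(1)$ algebraic pieces per arc. This takes $O(m^3(m+n))$ time.
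\end{proof}

\subsection{An additive guarantee}
Let $\omega\ge\omega_1$, so that $a=3/2$ and $\sqrt{\omega^2-1}\ge3-\sqrt3$. The next lemma says that a position near a shortest path can also reach it quickly. A version with a straight connection and a stronger condition on $\rho$ appears in~\cite{FFG}.

\begin{lemma}\label{lem:near}
There is a constant $C>C_0+2$ with the following property. Let $z$ lie on a shortest path $\gamma$ in $\F$, at arc length at least $C$ from both ends. If $r\in P$ and $|zr|<2$, then $D(z,r)\le C$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:parity} and the limit argument, it suffices to show that $zr$ meets no wall of type $0$. Suppose it meets such a wall $AB$. Let $I$ be the maximal piece of $\gamma$ in $\B_2(r)$ that contains $z$. Its length is at most $C_0$. For $y\in I$, the segment $yr$ cannot contain $A$ or $B$, and neither $y$ nor $r$ lies on $AB$. By continuity all these segments cross $AB$. So we may take $z$ to be the point of $I$ nearest to $r$.

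Let $w$ be the crossing point, let $e$ be the unit vector from $r$ towards $z$, and put $E=z+e$, $E'=z-e$. By Lemma~\ref{lem:angle}(b), $|wr|>3-\sqrt3$. Hence $h:=|zw|<\sqrt3-1$ and $|Ew|<\sqrt3$. By the same lemma one end of the wall, say $A$, has $|AE|<2$. Since $|Bw|\ge1-h$, also
\[
|AE'|\le|Aw|+|wE'|<2-(1-h)+(1-h)=2 .
\]

A shortest path in $\F$ is a $C^1$ sequence of segments and unit-radius arcs, and at $z$ it is perpendicular to $e$. Follow it from $z$ into the triangle $AEE'$ for length $\pi/2$. After length $\tau$ it is at least $\sin\tau$ from the line $EE'$, and it has moved at most $1-\cos\tau$ parallel to that line. Thus it avoids $\B_1(E)$ and $\B_1(E')$, and it avoids $\B_1(A)$ as well. These three discs cover $AE$ and $AE'$, so the path stays in the triangle. It ends at distance at least $1$ from the line $EE'$. But all such points of the triangle lie in $\B_1(A)$, because $|AE|,|AE'|<2$. This is a contradiction.
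\end{proof}

\begin{theorem}\label{thm:add}
Let $\rho\ge2$ and $\omega\ge\omega_1$. For every balanced, disjoint, $(\rho,\omega)$-separated instance, a solution of cost at most $\opt+O(\lambda^2m)$ can be found in polynomial time.
\end{theorem}
\begin{proof}
Duality for the assignment problem gives numbers with $y'_j-y_i\le D(s_i,t_j)$, with equality for $i=j$. The function $\varphi(x)=\min_i\,(y_i+D(s_i,x))$ is $1$-Lipschitz with respect to $D$. It satisfies $\varphi(s_i)\le y_i$ and $\varphi(t_i)\ge y'_i$, so it increases at unit rate along every $\gamma_i$. We fill the goals in decreasing order of $\varphi$.

\emph{Routes.} We maintain \emph{routes} that match the occupied starts to the vacant goals. A route consists of \emph{joints}, which are paths in $\F$ of length at most $C$, and of \emph{stretches} between them. A stretch is a forward piece of some $\gamma_i$ at arc length at least $C$ from its ends. Initially the routes are the $\gamma_i$, with two joints each.

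Let $t$ be the next goal, and let $\pi$ be its route, starting at $s$. If no stretch of $\pi$ comes closer than $2$ to an occupied start, put $\pi^*=\pi$. Otherwise let $z$ be the supremum along $\pi$ of the points where this happens. By Lemma~\ref{lem:near} and continuity, there is a joint $J$ from some occupied start $s'$ to $z$. Let $\pi^*$ be $J$ followed by the rest of $\pi$. If $s'\ne s$, prepend to the route of $s'$ the part of $\pi$ up to $z$ and the reverse of $J$. This is the switch of~\cite{SYZH}.

Each round adds at most two joints. So all the paths $\pi^*$ together have at most $4m$ joints, and total length at most $|\Gamma|+2Cm$.

\emph{From $\pi^*$ to a chain.} Let $\pi^*$ have $k$ joints, and let $Q$ consist of $t$ and the occupied positions. An inner point of a stretch of $\pi^*$ that is closer than $2$ to $Q$ is closer than $2$ to $t$ or to a filled goal. By Lemma~\ref{lem:near} it then satisfies $\varphi\ge\varphi(t)-C$. Call the points of stretches that satisfy this inequality \emph{high}.

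Along $\pi^*$, the function $\max\{\varphi,\varphi(t)-C\}$ grows at unit rate on the high parts and is constant on the other parts of the stretches. It loses at most $C$ on each joint, and its net gain is at most $C$. So the high parts have total length at most $(k+1)C$.

From each stretch remove its high part, which is a final segment, and then a further length $C$ at both ends. Call what remains, if anything, a \emph{run}. The rest of $\pi^*$ consists of $O(k)$ \emph{gaps} of total length $O(k)$.

The ends of a run are terminals. Indeed, each is an end of a shortest path of length $C$ that keeps distance $2$ from $Q$, and therefore meets no wall. As $C>C_0$, this path does not fit in a triangle of walls. Replace each gap by a shortest chain between its ends, and delete loops at points of $Q$. By Theorem~\ref{thm:chain} we obtain a chain from the start of $\pi^*$ to $t$ whose length outside the runs is $O(k)$.

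\emph{The motion.} Perform the transfer along this chain. Let the center $x$ be the traveling robot, and let $\kappa=\max\{0,2-d\}$, where $d\ge a$ is the distance from $x$ to the positions of the other robots. By Lemma~\ref{lem:push} there is no collision. The amplitude is $1$-Lipschitz in $x$, and it vanishes on the runs and at both ends of each move. So the round costs at most $|\pi^*|+O(\lambda^2k)$. Summing over the rounds gives $|\Gamma|+O(\lambda^2m)$. There are $O(m)$ gaps in all, and each needs $O(m^2)$ shortest-path computations.
\end{proof}

\section{Limits of the separation conditions}\label{sec:lim}
\subsection{Unsolvable instances}
Part (a) below interpolates between the lower bounds of~\cite{Ban} for $\omega=1$ and of~\cite{FFG} for $\rho=2$. The constant in part (b) was identified in~\cite{FFG} as the limit for weakly monotone plans.

\begin{theorem}\label{thm:lower}
Let $\rho\ge2$ and $\omega\ge1$. There is a balanced $(\rho,\omega)$-separated instance with two robots and no solution in each of the following cases:

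(a) $\rho+4\omega<8$, and then the instance is disjoint;

(b) $\omega<\omega_0$.
\end{theorem}
\begin{proof}
(a) Put $A=(-1,0)$ and $B=(1,0)$. Let $s_1=(-\rho/2,-h)$ and $s_2=(\rho/2,-h)$, where $h=\sqrt{\omega^2-(\rho/2-1)^2}>0$. Then $|s_1A|=|s_2B|=\omega$, and
\[
\delta:=|s_1B|=|s_2A|=\sqrt{\omega^2+2\rho}<4-\omega .
\]
Choose $\delta+\omega<R<R'<4$, and a convex polygon $K$ between $\B_R(A)\cap\B_R(B)$ and $\B_{R'}(A)\cap\B_{R'}(B)$. The workspace is the union of $K\cap\{y\le1\}$ and a large rectangle standing on the line $y=1$. From it we remove the triangle with vertices $A$, $A+(0,\eta)$, $A+(-\eta^2,\eta)$ and its mirror image at $B$, for a small $\eta>0$. Place the goals far up in the rectangle, well apart and away from its sides.

The instance is $(\rho,\omega)$-separated. It is balanced, because a single robot can go from $s_1$ towards $A$, follow the unit circle below $A$ to the origin, and continue upwards. The same holds for $s_2$.

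Let $r_1,r_2$ be the two robots. Initially the segments $r_1B$ and $r_2A$ cross properly. As long as they do, neither robot reaches the line $AB$. So both robots lie inside $K$, and both segments have length at most $R'-1<3$. At the first moment when the crossing ceases, an endpoint of one segment lies on the other. That segment then has length at least $1+2$, since $|AB|=2$, $|r_1r_2|\ge2$, and the robots are at least $1$ from $A$ and $B$. This is impossible, so the robots stay below $AB$ forever.

(b) Since $\sqrt3+\sqrt{\omega^2-1}+\omega<4$, we can choose $\ell<1$ close to $1$ so that the points
\[
A,B=(\mp\ell,0),\quad E=(0,\sqrt{4-\ell^2}),\quad p=(0,-\sqrt{\omega^2-\ell^2})
\]
satisfy $|Ep|+\omega<4$. Choose $\max\{3,|Ep|+\omega\}<R<R'<4$, and let $V$ be the wedge with apex $E$ through $A$ and $B$. In a large box place the following obstacles.
\begin{itemize}
\item A thin spike from the top of the box down to $E$.
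\item Tiny triangles with apexes $A$ and $B$. Each lies beyond the tangents, at its apex, of both $\B_2(E)$ and $\B_\omega(p)$.
\item The part of $V$ beyond a convex polygonal arc whose distance from $E$ lies between $R$ and $R'$.
\end{itemize}
A single robot can arrive from the left along the bisector of $AE$, follow the unit circle below $E$, and leave along the bisector of $BE$. Put a start $s$ and a goal $t$ far out on these two bisectors, and let $p$ be both a start and a goal. This instance is balanced and $(\rho,\omega)$-separated.

Let $r$ be the robot that starts at $p$. While $Er$ crosses $AB$, the robot lies in $V$, so $|Er|\le R'-1<3$. The crossing cannot cease. Indeed, $r$ cannot lie on $AB$, as $|AB|<2$, and $A$ or $B$ on $Er$ would give $|Er|\ge3$. So $r$ stays in $V$. The ray from $E$ through $r$ is covered by $\B_2(r)\cup\B_1(\O)$. Together with the spike it forms a continuously moving barrier that keeps the other robot away from $t$.
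\end{proof}

\begin{corollary}
For $\rho\ge2$ and $\omega\ge1$, all balanced $(\rho,\omega)$-separated instances are solvable if and only if~\eqref{eq:main} holds. For $2\le\rho\le8-4\omega_0\approx2.582$, all such disjoint instances are solvable if and only if $\omega\ge2-\rho/4$.
\end{corollary}

\subsection{No separation between starts and goals}
\begin{theorem}\label{thm:free}
Suppose that the starts are at least $2$ apart, the goals are at least $2$ apart, and all positions are at least $7/2$ from $\O$. If the instance is balanced, it has a solution, which can be found in polynomial time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:angle}(b), two points closer than $2$ to each other and at least $3/2$ from $\O$ are joined by a segment in $\F$. So points with this clearance in different components are at least $2$ apart. We can therefore treat one component at a time, with the other robots counted as already at their goals.

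List the $k$ starts and $k$ goals of the component by $x$-coordinate. Cut the list into a left part $L$ and a right part $R$, after a prefix that minimizes the number of goals minus the number of starts. Scan $R$ and then $L$, each from left to right. By the choice of the cut, which is the cycle lemma~\cite{DM}, we have always scanned at least as many goals as starts.

Call the scanned goals and the unscanned starts \emph{slots}. There are always at least $k$ slots. In list order they form three blocks, some possibly empty. The blocks are starts, goals, starts while we scan $R$, and goals, starts, goals while we scan $L$. Shift the three blocks horizontally by $-2$, $0$ and $2$. The shifted slots remain in the component, are at least $2$ apart, and are at least $3/2$ from $\O$.

We keep the robots on the shifted slots. First move the robots of $L$ left by $2$ and those of $R$ right by $2$, which decreases no distance. Scanning a goal adds a vacant slot. Scanning a start removes a slot. If that slot is occupied, some other slot is vacant, and we first apply Theorem~\ref{thm:main} with $(\rho,\omega)=(2,3/2)$ to exchange the two in the occupied set. Between $R$ and $L$, translate all $k$ robots right by $2$. At the end they occupy the goals of $L$ shifted by $-2$ and the goals of $R$ shifted by $2$. Undoing these shifts completes the motion.
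\end{proof}

\section{Discussion and future work}\label{sec:disc}
\subsection{Relaxing the separation conditions}
Two questions about feasibility remain. First, Theorem~\ref{thm:lower}(b) uses a start that is also a goal. For disjoint instances with $\omega<\omega_0$ we do not know whether $\rho+4\omega\ge8$ suffices. At $(\rho,\omega)=(4,1)$ this asks whether the result of~\cite{Adler} extends to polygons with holes. Second, when starts and goals may overlap, we have only placed the threshold for $\omega$ between $3/2$ and $7/2$. Theorem~\ref{thm:free} also comes with no bound on the cost.

\subsection{Improving the algorithms}
The approximation factor is constant for every fixed $\rho>2$, but we have not obtained a constant at $\rho=2$, where a single push can spread through a whole packing. Our constants are not optimized. In particular, for $\rho\ge4$ Theorem~\ref{thm:add} does not recover the explicit term $4m$ of~\cite{SYZH,FFG}. The algorithms have not been implemented.

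\end{document}
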